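\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{xmpl}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\langle a\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[State transfer and Sylow-2-subgroups]{On state transfer in Cayley graphs for groups with a given Sylow-2-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Arnad\'ottir and Godsil characterized perfect state transfer in Cayley graphs for abelian groups whose Sylow-2-subgroup is cyclic. We extend their theorem to arbitrary connection sets in non-abelian groups, under optimal hypotheses on the orders of the Sylow-2-subgroups of the group and of its centre. For every finite $2$-group $P$, we also find all minimum transfer times in Cayley graphs for groups with Sylow-2-subgroup $P$. This settles their question about the time $\pi/2$.
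\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A graph with adjacency matrix $A$ has \textit{perfect state transfer} between distinct vertices $u$ and $w$ at time $\tau$ if $|(e^{i\tau A})_{u,w}|=1$. The notion comes from the work of Bose \cite{bose} and Christandl et al.\ \cite{christandl} on spin networks, and Cayley graphs have been a main source of examples.

Ba\v si\'c \cite{basic} found all circulants with perfect state transfer. \'Arnad\'ottir and Godsil \cite[Theorem 9.1]{AG} did the same for Cayley graphs for abelian groups with a cyclic Sylow-2-subgroup, and they later extended one of their main lemmas to conjugacy-closed connection sets \cite{AGnote}. More recently, Wang \cite{wang} treated conjugacy-closed sets in dihedral groups. Less is known about arbitrary connection sets. \'Arnad\'ottir and Guo \cite{AGuo} point out that transfer may then go from the identity to a non-central involution, and they determine which non-abelian groups with an abelian subgroup of index two have a connected example.

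The characterization in \cite{AG} depends on the fact that transfer, if it occurs at all, occurs at time $\pi/2$. In cubelike graphs it can be arbitrarily fast, as shown by Chan \cite{chan} and by Tan, Feng and Cao \cite{TFC}, but there the Sylow-2-subgroup grows with the speed. \'Arnad\'ottir and Godsil ask \cite[Section 10]{AG} whether the earliest time is $\pi/2$ for every group with a cyclic Sylow-2-subgroup.

We assume neither that the group is abelian nor that the connection set is conjugacy-closed. For a connection set $\C$ and an involution $a$, put
\[
\C_a=\begin{cases}\C\setminus\{a\}&\text{if }a\in\C,\\ \C\cup\{1,a\}&\text{if }a\notin\C.\end{cases}
\]

\begin{thm*}[Theorem \ref{thm:char}]
Let $G$ have a cyclic Sylow-2-subgroup of order $2^d$. Suppose that $d\le2$, or that $d\le5$ and $G$ has a central involution, or that $G$ has a central element of order four. Then $X(G,\C)$ has perfect state transfer from $1$ to $a$ if and only if $a$ is an involution, $a\C a=\C$, and all eigenvalues of $X(G,\C_a)$ lie in $4\Z$. In this case transfer occurs at time $\pi/2$.
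\end{thm*}

Every group considered in \cite[Theorem 9.1]{AG} satisfies these hypotheses, and that theorem follows in a few lines (Corollary \ref{cor:abelian}). Our second result shows that the constants $2$ and $5$ are best possible. It covers all Sylow-2-subgroups, cyclic or not.

\begin{thm*}[Theorem \ref{thm:times}]
Let $P$ be a $2$-group of order $2^d>1$, and let $\delta=2^vr$ with $r$ odd and positive. Some group $G$ with Sylow-2-subgroup $P$ has a connected Cayley graph with perfect state transfer at minimum time $\pi/\delta$ if and only if
\[
v=1,\qquad\text{or}\qquad v\ge2\ \text{ and }\ P\not\cong\Z_2,\Z_4 .
\]
If $P$ is cyclic and $G$ is required to have a central involution, the condition becomes $v=1$ or $2\le v\le d-4$. If $P$ is cyclic, $d\ge2$, and $G$ is required to have a central element of order four, it becomes $v=1$.
\end{thm*}

The answer to the question of \'Arnad\'ottir and Godsil is therefore no. For $\Z_2$ and $\Z_4$, the time $\pi/2$ is always a transfer time but need not be the first. For every other $P$ it need not be a transfer time at all. We also show that the conditions of \cite{AG} on individual elements of $\C$ do not survive in non-abelian groups: in a group with a unique involution $a$, any connection set containing $a$ is the restriction of one with perfect state transfer in an overgroup of odd index (Corollary \ref{cor:local}).

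The necessary conditions are proved in Section \ref{sec:cyclic}, using the first two moments of the spectrum. Sections \ref{sec:weights}--\ref{sec:templates} develop a way of turning weighted Cayley graphs into simple ones without changing the Sylow-2-subgroup, and Section \ref{sec:fast} applies it.

\section{Preliminaries}

All groups are finite. For an inverse-closed subset $\C$ of $G$, the Cayley graph $X(G,\C)$ has vertex set $G$, with $g$ adjacent to $gc$ for $c\in\C$. We assume $1\notin\C$, except for the auxiliary set $\C_a$.

We identify a subset of $G$ with its sum in $\mathbb{C}[G]$, and an element $F=\sum F(g)g$ with the matrix whose $(g,h)$-entry is $F(g^{-1}h)$. These are exactly the matrices invariant under left multiplication by $G$. Thus $\C$ is the adjacency matrix of $X(G,\C)$, and the adjoint of $F$ is $F^*=\sum\overline{F(g)}g^{-1}$. We write $\sigma(F)=\sum F(g)$ and $\|F\|^2=\sum|F(g)|^2$. Given an involution $a$, let $V^+$ and $V^-$ be the eigenspaces of the matrix $a$ for $1$ and $-1$.

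The following criterion is standard; compare \cite{godsil,AG}.

\begin{lem}\label{lem:pst}
Let $k=|\C|$. Then $X(G,\C)$ has perfect state transfer from $1$ to $a$ if and only if $a$ is an involution, $a\C a=\C$, and for some positive integer $\delta$ the eigenvalues on $V^+$ lie in $k+2\delta\Z$ and those on $V^-$ lie in $k+\delta+2\delta\Z$. We may then take for $\delta$ the greatest common divisor of the eigenvalue differences. This number is even, and the transfer times are the odd multiples of $\pi/\delta$.
\end{lem}
\begin{proof}
The unitary matrix $e^{i\tau\C}$ lies in $\mathbb{C}[G]$, so transfer at time $\tau$ means $e^{i\tau\C}=e^{i\tau k}a$. Then $a$ is symmetric and commutes with $\C$. The graph is regular and periodic, so its eigenvalues are integers \cite[Corollary 3.3]{godsil}. The equation says that $e^{i\tau(\theta-k)}=\pm1$ for the eigenvalues $\theta$ on $V^\pm$, which gives everything except the parity of $\delta$. In the natural bases, $\C$ acts on $V^+$ and $V^-$ by integer matrices that are congruent modulo $2$. Their characteristic polynomials agree modulo $2$, so $\delta$ is even.
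\end{proof}

We will use a known family of graphs with even eigenvalues, the complements of the collinearity graphs of the Ahrens--Szekeres quadrangles. For an odd prime $p$, let $H_p$ be the set $\Z_p^2\times\Z_p$ with product $(u,z)(u',z')=(u+u',z+z'+\det(u,u'))$. Let $D_p=\{(u,z):u\ne0,\ z\ne0\}$.

\begin{lem}\label{lem:heis}
The eigenvalues of $D_p$ are even integers, and each element of $H_p$ is a product of two elements of $D_p$. Given $M$, if $p$ is large then $H_p$ has an $M$-subset whose $M(M-1)$ quotients $x^{-1}y$, $x\ne y$, are distinct and lie in $D_p$.
\end{lem}
\begin{proof}
Let $Z$ be the centre and $E=\{(u,0):u\in\Z_p^2\}$. Then $D_p=H_p-E-Z+1$ and $E^2=p^2+p(H_p-Z)$. So the eigenvalues lie in $\{(p^2-1)(p-1),\,1\pm p\}$. The second claim holds because $|D_p|>|H_p|/2$. Finally, $M$ independent uniformly random elements have the last property with probability $1-O(1/p)$.
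\end{proof}

\section{Groups with a cyclic Sylow-2-subgroup}\label{sec:cyclic}

Throughout this section $G$ has order $n=2^dm$ with $m$ odd, and $\langle s\rangle$ is a Sylow-2-subgroup. By Burnside's transfer theorem, $G$ has a normal subgroup $H$ of order $m$. All involutions are conjugate, so a central involution is the only involution.

\begin{thm}\label{thm:bound}
Suppose $X(G,\C)$ has perfect state transfer from $1$ to $a$ at minimum time $\pi/(2^vr)$ with $r$ odd, and that $d\le2$ or $a$ is central. Let $\eps=\C(a)\in\{0,1\}$.
\begin{enumerate}[label=(\alph*)]
\item The eigenvalues of $B=\C+\eps$ are odd multiples of $2^v$ on $V^+$ and even multiples of $2^v$ on $V^-$.
\item Either $v=1$ or $2\le v\le d-4$.
\item If $G$ has a central element of order four, then $v=1$.
\end{enumerate}
\end{thm}
\begin{proof}
Each eigenspace $E$ of $B$ on $V^+$ or $V^-$ is defined over $\mathbb{Q}$ and is a $G$-module under left multiplication. We use two facts about such modules. First, if $s^{2^j}$ acts as $-1$, then $2^j$ divides $\dim E$, since $x^{2^j}+1$ is irreducible. Second, $\dim E$ has the same parity as the dimension of the fixed space $E^H$, since the non-trivial irreducible characters of $H$ are not real. (For the same use of this theorem of Burnside in groups of odd order, see \cite{MMN}.)

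(a) We claim that every multiplicity on $V^-$ is divisible by $2^{d-1}$. This is trivial if $d=1$, and follows from the first fact if $a$ is central. If $d=2$, then $E^H$ consists of functions on $G/H$, where $s^2$ acts as the matrix $a$ does. Hence $\dim E^H$ is even, and so is $\dim E$.

The trace of $B$ on $V^-$ is $n(B(1)-B(a))/2=0$. Dividing the multiplicities by $2^{d-1}$, we obtain $m$ integers that are congruent modulo $2^{v+1}$ and sum to zero. They are therefore divisible by $2^{v+1}$, and Lemma \ref{lem:pst} gives (a).

(b) Write the eigenvalues of $B$ as $2^vy$, and let $2^vy_0=|\C|+\eps$, so that $y_0$ is odd. As $B$ is a symmetric $01$-matrix, computing $\tr B^2$ gives
\[
\sum y^2=2^{d-v}my_0,
\]
where the sum respects multiplicities. By (a), the left side is odd if $d=1$, and is $2$ modulo $4$ if $d=2$. In both cases $v=1$.

Now let $d\ge3$ and $v\ge2$, so $a$ is central. Subtracting $\dim V^+$ gives
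\begin{equation}\label{eq:moment}
2^{d-v}m\,(y_0-2^{v-1})=\sum_{V^-}y^2+\sum_{V^+}(y^2-1).
\end{equation}
The first sum is divisible by $4\cdot2^{d-1}$, hence by $16$. Each term of the second is divisible by $8$. Thus $d-v\ge3$.

Suppose $d-v=3$. Let $\chi\in V^+$ be the character of order two of $G/H$, with eigenvalue $2^vy_1$. If $E$ is an eigenspace of $B$ in $V^+\cap\{\mathbf 1,\chi\}^\perp$, then $s$ has no real eigenvalue on $E^H$, so $\dim E$ is even. The right side of \eqref{eq:moment} is therefore congruent to $(y_0^2-1)+(y_1^2-1)$ modulo $16$.

The image of $\C$ in $\Z[G/H]$ has rational character values. By Galois conjugation and Fourier inversion, it has the same coefficient $w$ at all $2^{d-1}$ generators of $G/H$. Hence $y_0-y_1=2^{d-v}w=8w$ and $y_0^2\equiv y_1^2\pmod{16}$. So $16$ divides the right side of \eqref{eq:moment} but not the left, a contradiction.

(c) Here $b=s^{2^{d-2}}$ is central. Its $(-1)$-eigenspace lies in $V^+$ and has dimension $2^{d-2}m$. On this space $B$ has trace $2^{d-2}m(2\eps-2\C(b))$, and all multiplicities are divisible by $2^{d-2}$. So $2m(\eps-\C(b))$ is a sum of $m$ odd multiples of $2^v$. This forces $v=1$.
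\end{proof}

\begin{thm}\label{thm:char}
Let $G$ have a cyclic Sylow-2-subgroup of order $2^d$. Suppose that $d\le2$, or that $d\le5$ and $G$ has a central involution, or that $G$ has a central element of order four. Then $X(G,\C)$ has perfect state transfer from $1$ to $a$ if and only if $a$ is an involution, $a\C a=\C$, and all eigenvalues of $X(G,\C_a)$ lie in $4\Z$. In this case transfer occurs at time $\pi/2$.
\end{thm}
\begin{proof}
If there is transfer, then $v=1$ by Theorem \ref{thm:bound}. The eigenvalues of $B$ are then $2$ modulo $4$ on $V^+$ and $0$ modulo $4$ on $V^-$. Since $\C_a=B\pm(1+a)$, its eigenvalues lie in $4\Z$. Conversely, the conditions give $e^{i\pi\C_a/2}=1$. As $\C$ is $\C_a+a$ or $\C_a-1-a$, the matrix $e^{i\pi\C/2}$ is $ia$ or $-a$.
\end{proof}

We now recover the abelian case.

\begin{cor}[{\cite[Theorem 9.1]{AG}}]\label{cor:abelian}
Let $G$ be abelian with involution $a$. If $d=1$, there is perfect state transfer exactly when $\C=\{a\}$. If $d\ge2$, there is perfect state transfer exactly when $\C$ is power-closed and the elements of $\C_a$ of order not divisible by $8$ form a union of cosets of the subgroup of order four.
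\end{cor}
\begin{proof}
A set is power-closed if, along with $g$, it contains all generators of $\langle g\rangle$. This is equivalent to having integer eigenvalues \cite{BM}. So we may assume $\C_a=\bigcup_i S_i\times D_i$, where $S_i$ is the set of elements of order $2^i$ and $D_i\subseteq H$ is power-closed.

Suppose the eigenvalues of $\C_a$ lie in $4\Z$. Apply the characters of $\langle s\rangle$ with kernels $1$ and $\ga$, and then Fourier inversion on the odd-order group $H$. We find that $D_0-D_1$ and $D_0+D_1-2D_2$ have coefficients in $4\Z$, where $D_2=\emptyset$ if $d=1$. Hence $D_0=D_1=D_2$, which is the stated condition. The converse holds because every character of $\langle s\rangle$ sums to a multiple of four on $S_0\cup S_1\cup S_2$ when $d\ge 2$, and on each $S_i$ with $i\ge3$.
\end{proof}

\begin{xmpl}
Let $G=H_3\times\ga$ and $\C=D_3\cup aD_3\cup\{a\}$. Then $\C_a=(1+a)D_3$, so Lemma \ref{lem:heis} gives a connected Cayley graph on $54$ vertices with perfect state transfer, although $d=1$. It is the lexicographic product of the Schl\"afli graph with $K_2$, an analogue of the non-Cayley example $T(6)[K_2]$ in \cite{AGuo}.
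\end{xmpl}

\section{From weights to graphs}\label{sec:weights}

We turn to constructions. Lifting transfer from a weighted quotient is a familiar idea \cite{bachman}. Here the lift must be a simple Cayley graph, and its fibres must have odd size.

Fix $v\ge1$ and put
\[
M=2^{v+1},\qquad q=M/4 .
\]
A Hermitian matrix is \textit{null} if its eigenvalues lie in $M\Z$. A sum of commuting null matrices is null, and a null element of $\mathbb{C}[G]$ remains null over any larger group.

Each group $G$ will have a distinguished involution $a$. An \textit{extension} of $G$ is a group $N\rtimes G$ with $|N|$ odd, in which $a$ is central if it was central in $G$. An extension of an extension is again an extension. Let $\bar G=G/\ga$ if $a$ is central, and $\bar G=G$ otherwise.

Call $g$ \textit{special} if $g^2=1$ or $(ga)^2=1$, that is, if $g^{-1}\in\{g,aga\}$. Otherwise call it \textit{ordinary}. Let $\cR(G)$ be the centralizer of $a$ in $\Z[G]$. For $F\in\Z[G]$ put
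\[
\nu(F)=\sum_{g\in G}F(g)(F(g)-1),\qquad \phi(F)=\sum_{g\in\ga}F(g)(F(g)-1),\qquad \Delta=\nu-\phi .
\]

Let $L>1$ be odd. A \textit{piece} consists of a subgroup $U\ni a$ and a $G\times G$ matrix $R$, whose entries are subsets of $\Z_L$, such that
\begin{itemize}
\item $R(g',g)=-R(g,g')$ and $R(ug,ug')=R(ga,g'a)=R(g,g')$ for $u\in U$;
\item $R(g,g')\subseteq\{0\}$ when $g'\in g\ga$;
\item the matrix $\chi(R)$ of character sums is null for each character $\chi$ of $\Z_L$.
\end{itemize}
Its \textit{translates} are the matrices $(R(h^{-1}g,h^{-1}g'))_{g,g'}$, one for each coset $hU$. The next lemma is an equivariant version of the partial spread construction of difference sets \cite{dillon}.

\begin{lem}\label{lem:spread}
Let $R_i$, $i\in I$, be all the translates of finitely many pieces. Suppose that for $g'\notin g\ga$ at most one $R_i(g,g')$ is non-empty, and define $Z$ by $Z(g^{-1}g')=\sum_i|R_i(g,g')|$. Then there are an extension $\tilde G$, a power $Q>1$ of $L$, and a symmetric $\tilde Z\in\cR(\tilde G)$ with the following properties.
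\begin{enumerate}[label=(\alph*)]
\item For $g\in G$ we have $\tilde Z(g)=|\{i:0\in R_i(1,g)\}|$. All coefficients of $\tilde Z$ outside $\ga$ are $0$ or $1$.
\item The matrix $\tilde Z$ is a direct sum of $G\times G$ blocks, on each of which $a$ acts in the usual way. Each block is $QZ$, some $Q\chi(R_i)$, or zero. Every $i$ occurs, and so does the zero block.
\item If $Z(1)\ge2$ and the support of $Z$ generates $G$, then the support of $\tilde Z$ generates $\tilde G$. This remains true if $a$ is removed from both supports.
\end{enumerate}
\end{lem}
\begin{proof}
Take a prime $p>|I|$ not dividing $L$, and let $\mathbb{A}=\Z[\zeta_p]/(L)$. Assign distinct $p$-th roots of unity $\iota(i)$ to the $i\in I$. Their differences divide $p$, so they are units of $\mathbb{A}$. The group $\bar G$ permutes $I$. In the ring $\mathbb{A}^{\bar G}$ of functions, define $f_i(g)=\iota(g^{-1}i)$, so that $hf_i=f_{hi}$. Let $Q=|\mathbb{A}^{\bar G}|$ and
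\[
N=\mathbb{A}^{\bar G}\oplus\mathbb{A}^{\bar G},\qquad \pi_i(x_1,x_2)=x_2-f_ix_1 .
\]
For $i\ne j$, the kernels of $\pi_i$ and $\pi_j$ are complementary subgroups of order $Q$.

Identify $\Z_L$ with a group of constant functions. On $\tilde G=N\rtimes G$, consider the matrix whose $(xg,x'g')$-entry is
\[
|\{i:\pi_i(x'-x)\in R_i(g,g')\}| .
\]
It is symmetric and invariant under left multiplication by $\tilde G$ and right multiplication by $a$. So it is an element $\tilde Z\in\cR(\tilde G)$. Since the kernels meet trivially, (a) holds.

Decompose by the characters $\psi$ of $N$. The index $i$ contributes $Q\chi(R_i)$ to the block of $\psi$ if $\psi=\chi\circ\pi_i$, and zero otherwise. A non-trivial $\psi$ factors through at most one $\pi_i$. Some $\psi$ factors through none, because $|I|<Q$. This proves (b). For (c), the support of $\tilde Z$ contains two of the kernels and projects onto the support of $Z$.
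\end{proof}

A \textit{pattern} consists of a subgroup $U\ni a$ and an equivalence relation $\sim$ on a subset of $G$. We require that $\sim$ is invariant under left multiplication by $U$ and right multiplication by $a$, that all class sizes are divisible by $M$, and that
\[
\Pi(g):=\frac1{|U|}\,|\{w:w\sim wg\}|\le1\qquad\text{for }g\notin\ga .
\]
We call $\Pi$ the \textit{sum} of the pattern. Putting $R(g,g')=\{0\}$ if $g\sim g'$, and $R(g,g')=\emptyset$ otherwise, gives a piece whose translates add up to $\Pi$. Taking row sums shows that $M$ divides $\sigma(\Pi)$.

\begin{lem}\label{lem:stars}
Let $Z=\Pi+E\in\cR(G)$ be null, where $\Pi$ is the sum of a pattern, and $E\ge0$ is supported on ordinary elements outside the support of $\Pi$. Suppose that the support of $E$ generates $G$ and that $\Delta(Z)\equiv0\pmod{2M}$. Let $r$ be odd and $\eps\in\{0,1\}$, and suppose that $\beta=Z(a)-\eps$ satisfies
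\[
\beta\equiv q\pmod{2q},\qquad\beta\equiv r\pmod{3r^2}.
\]
Then some extension of $G$ has a connected Cayley graph with perfect state transfer from $1$ to $a$ at minimum time $\pi/(2^vr)$. Its connection set agrees with the support of $Z$ on $G\setminus\ga$, and contains $a$ exactly when $\eps=1$.
\end{lem}
\begin{proof}
We enlarge $E$ until it can be cut into pieces. If $|K|$ is odd and $Z'\in\Z[K]$ is null with $Z'(1)=0$, then $Z+Z'$ is null on $G\times K$, the new elements of its support are ordinary, and $\Delta$ increases by $\nu(Z')$. We call this \textit{attaching} $Z'$. Attaching $M(y+y^{-1})$, with $y$ of order three, adds $2M(M-1)$ to $\Delta$. So we may assume $4M^2\mid\Delta(Z)$.

\smallskip\noindent\textit{A difference family.}
Let $L$ be a power of $3r$ exceeding all coefficients of $E$. Put $A_g=\{0,\dots,E(g)-1\}\subseteq\Z_L$ and $F=\frac12\sum_gA_gA_g^*\in\Z[\Z_L]$. For a large integer $i$, let $c=(MLi)^2$ and $\lambda=M^2L(2i+1)$. By adding $AA^*$ to $F$ for $n_2=O(i)$ suitable two-element sets $A\ni0$, we make every coefficient away from $0$ equal to $\lambda$. Then adding $AA^*$ for a suitable number $n_1\ge0$ of copies of $A=\{0\}$ gives
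\begin{equation}\label{eq:family}
c+\lambda\Z_L .
\end{equation}
The character values of this element are $(MLi)^2$ and $(ML(i+1))^2$.

Take $p$ as in Lemma \ref{lem:heis}, and let $D=D_p\times\dots\times D_p\subseteq H_p^e$. For large $e$, the set $D$ is null, generates $H_p^e$, and has size divisible by $4M^2$ and greater than $2(n_1+n_2+M^2)$. Attach $2M$ copies of $D$ and one copy of $2D$. We keep the names $G,Z,E$. We still have $4M^2\mid\Delta(Z)$.

\smallskip\noindent\textit{Cliques.}
Since $\sigma(Z)$ is an eigenvalue, $M$ divides $\sigma(E)$. Choose $1\le j\le2M$ with $\sigma(E)\equiv jM(M-1)\pmod{2M^2}$. In each of $j$ factors carrying $D$, take the diagonal copy $T$ of the $M$-subset from Lemma \ref{lem:heis}. The classes $T$ and $Ta$, with $U=\ga$, form a pattern. Its sum has coefficient $M$ at the identity and $1$ at each of the $M(M-1)$ quotients. Use these $j$ patterns as pieces, delete their quotients from $E$, and add $jM$ to $Z(1)$. The element $Z$ stays null.

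\smallskip\noindent\textit{Stars.}
The maps $g\mapsto a^xg^{\pm1}a^y$ form an action of a dihedral group of order eight on the ordinary elements, and $\pm(-1)^{x+y}$ is a character of this group. The maps of sign $-1$ send $g$ to $ag$, $ga$, $g^{-1}$ and $ag^{-1}a$, so they fix no ordinary element. Hence there is a set $\Sigma$ such that $a\Sigma a=\Sigma$, $\Sigma a=\Sigma^{-1}$, and the ordinary elements are partitioned by $\Sigma$ and $\Sigma^{-1}$.

Call $g\in\Sigma$ a \textit{leaf of weight $E(g)$} if $E(g)>0$. Summing over leaves, we have arranged that
\begin{equation}\label{eq:leaves}
\sum E(g)\equiv0\pmod{M^2},\qquad\sum E(g)(E(g)-1)\equiv0\pmod{2M^2}.
\end{equation}
Let $\Lambda=a\Lambda a$ be a set of leaves, carrying sets $A_g=A_{aga}\subseteq\Z_L$ of size $E(g)$. Put $R(w,wg)=A_g$ and $R(wg,w)=-A_g$ for $w\in\ga$ and $g\in\Lambda$, and leave the other entries empty. Since $\Lambda\cap a\Lambda=\emptyset$, the matrix $\chi(R)$ describes two disjoint weighted stars. Its non-zero eigenvalues are $\pm(\sum_{g\in\Lambda}|\chi(A_g)|^2)^{1/2}$. If these always lie in $M\Z$, we have a piece with $U=\ga$. Its translates cover each pair $(w,wg)$ with $g\in\Lambda\cup\Lambda^{-1}$ exactly once.

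Form one such piece from all leaves outside the factors $H_p^e$, together with $n_1$ leaves of weight one and $n_2$ of weight two in those factors, using the sets that gave \eqref{eq:family}. For these leaves the two sums in \eqref{eq:leaves} are $c+\lambda$ and $\lambda(L-1)$. So \eqref{eq:leaves} also holds for the remaining leaves. These commute with $a$ and have weight one or two, and the number of each weight is divisible by $M^2$. Divide them into sets of $M^2$ leaves of equal weight, and use $A_g=\{0\}$ or $A_g=\{0,L/3\}$. Each set gives a piece, since $|\chi(A_g)|\in\{1,2\}$.

\smallskip\noindent\textit{The graph.}
Apply Lemma \ref{lem:spread} to the original pattern, the cliques and the stars. Then
\[
\C=\tilde Z-Z(1)-\beta a
\]
is the connection set of a connected Cayley graph. It has the stated restriction because all our non-empty sets contain $0$. Its eigenvalues on $V^\pm$ lie in $-Z(1)\mp\beta+QM\Z$. The zero block gives both eigenvalues $-Z(1)\mp\beta$, and a clique gives $QM-Z(1)-\beta$. So the greatest common divisor of the differences is $\gcd(2\beta,QM)$. This equals $\delta=2^vr$, as $\beta/r$ is coprime to $3r$. Finally, $2\beta/\delta$ is odd and $QM/\delta$ is even, so Lemma \ref{lem:pst} applies.
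\end{proof}

\section{Prescribing coefficients}

To use Lemma \ref{lem:stars}, we need a null element that agrees with a pattern on its support and on all special elements. We will obtain it from traces of null matrices.

Let $\omega=e^{2\pi i/3}$. For a square matrix $Y$ over $\cR(G)[\omega]$, let $\tr Y\in\cR(G)[\omega]$ be the sum of the diagonal entries, and put
\[
[Y]=\tr Y+\overline{\tr Y}\in\cR(G),\qquad\|Y\|^2=\sum_{i,j}\|Y_{ij}\|^2,
\]
where the bar conjugates coefficients. Let $\cT(G)$ be the set of elements $[Y]$ such that $Y$ is null and $M$ divides $\|Y\|^2$. Direct sums and negation show that $\cT(G)$ is an additive group.

We start with an integral version of Halmos's unitary dilation \cite{halmos}.

\begin{lem}\label{lem:dilate}
Let $W$ be a Hermitian matrix over $\cR(G)[\omega]$. For every large integer $c$, there is a Hermitian matrix $Y$ over this ring with leading block $W$, with $\tr Y=0$ and with $Y^2=c^2I$.
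\end{lem}
\begin{proof}
The characteristic polynomial of $W$ has coefficients in $\Z[\omega]\cap\mathbb{R}=\Z$. So evaluation at the $k$ distinct eigenvalues identifies $\Z[W]$ with a full lattice in $\mathbb{R}^k$. Choose $k$ lattice points whose directions are close to the coordinate axes. Their squares span a sublattice of finite index $e$, and generate a cone with $1$ in its interior. For large $c_0$, the element $e(c_0-W^2)$ is thus a sum of squares in $\Z[W]$. Adding $(e-1)W^2$ and copies of $1$ gives $c^2-W^2=X_1^2+\dots+X_l^2$ with $X_j\in\Z[W]$ and $l\ge1$. Define
\[
Y_0=W,\qquad Y_j=\begin{pmatrix}Y_{j-1}&I\otimes X_j\\ I\otimes X_j&-Y_{j-1}\end{pmatrix}.
\]
All the blocks commute, so $Y=Y_l$ works.
\end{proof}

\begin{lem}\label{lem:comm}
If $x,z\in\cR(G)$ and $\kappa=xz-zx$, then $\kappa+\kappa^*\in\cT(G)$.
\end{lem}
\begin{proof}
For every large $e$, Lemma \ref{lem:dilate} gives a Hermitian $J$ with $J_{12}=x$ and $J^2=e^2I$. Let $F$ have the single non-zero entry $F_{21}=-\omega z$, and put $W=FJ+JF^*$. Take $Y$ for $W$ as in Lemma \ref{lem:dilate}, with $M\mid c$. Let $D=\diag(J,eI)$ and $Y'=DYD$. Then $Y'^2=c^2e^4I$, so $[Y']\in\cT(G)$. Moreover
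\[
\tr Y'=\tr(JWJ)-e^2\tr W=e^2\tr(JF-FJ+F^*J-JF^*)=-e^2(\omega\kappa+\bar\omega\kappa^*).
\]
Hence $[Y']=e^2(\kappa+\kappa^*)$. Using two coprime values of $e$ completes the proof.
\end{proof}

Let $\cK(G)$ be the additive group generated by the symmetric elements of $\cR(G)$ supported on ordinary elements, together with the following.
\begin{itemize}
\item If $a$ is central: the elements $2(t-t')$, for conjugate involutions $t,t'$.
\item If $a$ is not central: the elements $2(t+ata-t'-at'a)$ and their products with $a$, for conjugate involutions $t,t'$ that do not commute with $a$.
\end{itemize}
Elements of $\cK(G)$ vanish at $1$ and $a$. We write $e_u$ for the standard basis vectors of a permutation module.

\begin{lem}\label{lem:complete}
Let $F\in\cK(G)$ and $\hat G=\Z_3^{\bar G}\rtimes G$. There is $F'\in\cT(\hat G)$ such that $F'-F$ is non-negative and supported on ordinary elements outside $G$.
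\end{lem}
\begin{proof}
We first ignore non-negativity, so it suffices to treat generators. A symmetric element of $\cR(G)$ supported on ordinary elements can be written as $x+x^*$, with $x\in\cR(G)$ supported on ordinary elements. The centralizer in $G$ of $y=e_1+e_a$ is $\ga$. So $x-y^{-1}xy$ is a commutator in $\cR(\hat G)$, and $y^{-1}xy$ is supported on ordinary elements outside $G$. Now apply Lemma \ref{lem:comm}. If $a$ is central, then $t-t'$ is itself a commutator in $\cR(G)=\Z[G]$.

Suppose $a$ is not central, and let $t'=g^{-1}tg$. Put $y=e_1$ and $h=gy$, and take $x=h+aha$ and $z=h^{-1}t+ah^{-1}ta$. Then $xz-zx=w+awa$, where
\[
w=t-y^{-1}t'y+c_1-c_2,\qquad c_1=hah^{-1}ta,\qquad c_2=h^{-1}taha .
\]
With $b=g^{-1}tag\ne1$, we have
\[
c_1=(e_g-e_{ga})\,gag^{-1}ta,\qquad c_2=(e_b-e_1)\,ba .
\]
An element $(e_u-e_{u'})k$ with $u\ne u'$ and $k\in G$ can square to $1$ only if $ku=u'$ and $ku'=u$. This fails for $c_1$, $c_1a$ and $c_2$. Also $c_2a$ is conjugate to $ta$, whose square is not $1$. So $c_1$ and $c_2$ are ordinary and lie outside $G$. Repeat the construction with $(t',1)$ in place of $(t,g)$, and subtract to cancel $y^{-1}t'y$. Lemma \ref{lem:comm} then handles $2(t+ata-t'-at'a)$. Replacing $z$ by $za$ handles its product with $a$.

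It remains to make the new coefficients non-negative. Let $I=\{g\in G:g^2=1\}$. The set of ordinary elements of $G$ is
\[
O_G=G-I-Ia+(I\cap C_G(a)).
\]
Each of the four terms is symmetric and commutes with $a$. Each has integer eigenvalues, because a class sum of involutions has integer eigenvalues. Hence $2MO_G\in\cT(G)$, and likewise for $\hat G$. Add a large multiple of $2M(O_{\hat G}-O_G)$.
\end{proof}

\begin{lem}\label{lem:embed}
Let $Z_0\in\cR(G)$ be null, and let $Y$ be a null matrix over $\cR(G)[\omega]$. There are a $3$-group $K\neq1$ and a null $Z\in\cR(G\times K)$ whose restriction to $G$ is $Z_0+[Y]$, such that
\[
\nu(Z)\equiv\nu(Z_0)+2\|Y\|^2\pmod{2M}.
\]
\end{lem}
\begin{proof}
Pad $Y$ with zeros so that its order $n>1$ is a power of three with $n\equiv1\pmod{2M}$. Let $K$ be the Heisenberg group of order $n^3$ over $\mathbb{F}_n$. It has an irreducible monomial representation $\rho$ of degree $n$, whose non-zero entries are powers of $\omega$, and which is not equivalent to $\bar\rho$. Put
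\[
z_k=\sum_{i,j}Y_{ij}\,\rho(k^{-1})_{ji},\qquad Z=\sum_{k\in K}(Z_0+z_k+\overline{z_k})\,k .
\]
By Schur orthogonality, the trivial representation of $K$ sends $Z$ to $n^3Z_0$, while $\rho$ and $\bar\rho$ send it to $n^2Y$ and $n^2\overline Y$. The other irreducible representations send it to zero. Thus $Z$ is null, $\sigma(Z)=n^3\sigma(Z_0)$, and $\|Z\|^2=n^3\|Z_0\|^2+2n^2\|Y\|^2$.
\end{proof}

\section{Templates}\label{sec:templates}

We now combine the last two sections into one criterion. A \textit{template} consists of a subgroup $U\ni a$, a finite list of double cosets $O_i=Ug_i\ga$ (repetitions allowed), and an equivalence relation on the disjoint union of the $O_i$. The relation must be invariant under $U$ on the left and $a$ on the right, with class sizes divisible by $M$. The \textit{shadow} of the template is the element $S\in\cR(G)$ given by
\[
S(g)=\frac1{|U|}\sum_i|\{w\in O_i: wg\in O_i\text{ and }w\sim wg\}| .
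\]
Only pairs within the same $O_i$ are counted.

\begin{thm}\label{thm:realize}
Let $Z_0\in\cR(G)$ be null, let $Y$ be a null matrix over $\cR(G)[\omega]$, and put $W=Z_0+[Y]$. Let $S$ be the shadow of a template, with $S(g)\le1$ for $g\notin\ga$, and let $\eps\in\{0,1\}$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $S-W\in\cK(G)+M\Z+M\Z a$,
\item $\nu(Z_0)+2\|Y\|^2\equiv\phi(W)\pmod{2M}$, and
\item $W(a)-\eps\equiv q\pmod{2q}$.
\end{enumerate}
Then for every odd $r\ge1$, some extension of $G$ has a connected Cayley graph with perfect state transfer from $1$ to $a$ at minimum time $\pi/(2^vr)$.

Moreover, let $\C_0=\C_0^{-1}=a\C_0a$ be any set of ordinary elements of $G$ disjoint from the support of $S$. The connection set can be chosen to agree with $S+\C_0$ on $G\setminus\ga$, and to contain $a$ exactly when $\eps=1$.
\end{thm}
\begin{proof}
Adjoin $jM$ copies of $U$ to the template, with one new class for each coset $u\ga$, consisting of all copies of that coset. This adds $jM(1+a)$ to $S$. So we may assume $S(a)-\eps\equiv r\pmod{3r^2}$.

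Let $G_1=N\rtimes G$, where $N$ is a product of copies of $\Z_3^{G/U}$, one for each $O_i$. Let $y_i$ be the vector $e_U$ in the $i$-th copy. It commutes with $U$. Embed the template in $G_1$ by sending $w\in O_i$ to $y_iw$. For $w\in O_i$ and $w'\in O_j$ with $i\ne j$, the quotient of the images is
\[
(y_iw)^{-1}y_jw'=\bigl(e^{(j)}_{w^{-1}U}-e^{(i)}_{w^{-1}U}\bigr)\,w^{-1}w' .
\]
It determines $i$, $j$, $Uw$ and $w^{-1}w'$, so it arises from at most $|U|$ pairs. It lies outside $G$. It is also ordinary, since the coordinate sum in the $i$-th copy defines a homomorphism $G_1\to\Z_3$ that does not kill it. We have therefore obtained a pattern in $G_1$, whose sum $\Pi$ differs from $S$ only on ordinary elements outside $G$.

Let $F$ be $\Pi+\C_0-W$ with the coefficients at $1$ and $a$ deleted. By (i), $F\in\cK(G_1)$. Lemma \ref{lem:complete} gives an extension $G_2$ of $G_1$ and an element $F'=[Y']\in\cT(G_2)$. Apply Lemma \ref{lem:embed} to $Z_0$ and $Y\oplus Y'$. We get a null $Z\in\cR(G_2\times K)$ that restricts to $W+F'$ on $G_2$. By (ii), $\Delta(Z)\equiv0\pmod{2M}$.

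Add multiples of $M$ and $Ma$ to $Z$ so that it agrees with $\Pi$ at $1$ and $a$. Then add a large multiple of the central element $2M\,G_2(K-1)$, making all coefficients outside $G_2$ positive. These changes preserve nullity and the value of $\Delta$ modulo $2M$. The elements outside $G_2$ are ordinary and generate $G_2\times K$. Hence Lemma \ref{lem:stars} applies with $E=Z-\Pi$.
\end{proof}

The empty template already has a useful consequence.

\begin{cor}\label{cor:local}
Let $a$ be a central involution of $G$ and let $r\ge1$ be odd. Some extension $\tilde G$ has a connected Cayley graph $X(\tilde G,\C)$ with perfect state transfer from $1$ to $a$ at minimum time $\pi/(2r)$. If $a$ is the only involution of $G$, then $\C\cap G$ can be any prescribed inverse-closed subset of $G\setminus\{1\}$ containing $a$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:realize} with $v=1$, $U=\ga$, $Z_0=Y=S=0$ and $\eps=1$.
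\end{proof}

\section{Fast state transfer}\label{sec:fast}

In the lemmas of this section $v\ge2$, so $q$ is even, and we use Theorem \ref{thm:realize} with $\eps=0$. Call $(G,a)$ \textit{admissible} if the hypotheses of that theorem can be met. We write $p$ for a sufficiently large prime.

\begin{lem}\label{lem:central}
If $P$ is cyclic of order $2^d$ with $d\ge v+4$, there is an admissible pair $(G,a)$ such that $G$ has Sylow-2-subgroup $P$ and $a$ is central.
\end{lem}
\begin{proof}
Let $a$ be the involution of $P$ and $G=\Z_p^{P/\ga}\rtimes P$. Let $U\le P$ have order four, and choose $q$ distinct conjugates $g_i^{-1}Ug_i$. The cosets $Ug_i$, taken as a single class of size $M$, form a template with shadow $S=\sum_ig_i^{-1}Ug_i$. Put $Z_0=qU$. Then $S-Z_0$ is supported on elements of order four, which are ordinary.

Let $B\le P$ have order $2^{v+4}=8M$. Choose $j\ge3$ with $2j+1\equiv1-q\pmod4$, and put
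\[
x=(Mj)^2+\tfrac q2(2j+1)B .
\]
The eigenvalues of $x$ are $(Mj)^2$ and $(M(j+1))^2$. We can write $x$ as a sum of terms of the forms
\[
(1+b)(1+b)^*=2+b+b^{-1},\qquad(1-\omega a)(1-\omega a)^*=2+a,\qquad1,
\]
because the terms needed of the first two forms contribute only $M^2(2j+1)\le(Mj)^2$ at the identity. So $x=ww^*$ for a row vector $w$ over $\Z[\omega][B]$. The matrix $Y=\left(\begin{smallmatrix}0&w\\ w^*&0\end{smallmatrix}\right)$ is null, with $[Y]=0$ and $\|Y\|^2=2x(1)$. Conditions (i) and (iii) are clear, and modulo $2M=8q$,
\[
\nu(Z_0)+2\|Y\|^2\equiv4q(q-1)+2q(2j+1)\equiv2q(q-1)=\phi(Z_0).\qedhere
\]
\end{proof}

In the remaining cases the shadow contains special elements other than $1$ and $a$. Both $[Y]$ and the elements of $\cK(G)$ have even coefficients there, so the odd coefficients must come from $Z_0$. The quadratic residues modulo seven provide them.

\begin{lem}\label{lem:parity}
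Let $t_1,\dots,t_{12M}$ be conjugate involutions of $G$, different from $a$, that lie in distinct double cosets $\ga t_i\ga$. There are an extension $N\rtimes G$ and an integer $\mu$ with $7\mu\equiv1\pmod8$ such that each $Nt_i$ contains $7\mu$ involutions, all conjugate to $t_i$, and the following holds. For any $0\le n_1,n_2,n_3\le4M$, there is a null $Z_1\in\cR(N\rtimes G)$, supported on the sets $N\ga t_i\ga$, such that
\begin{enumerate}[label=(\alph*)]
\item $Z_1N=0$ and $2M$ divides $\|Z_1\|^2$;
\item the sums of $Z_1(\tau)$ and of $Z_1(\tau a)$ over the involutions $\tau\in Nt_i$ are zero;
\item as $\tau$ runs over the involutions in $\bigcup_iNt_i$, the pair $(Z_1(\tau),Z_1(\tau a))$ is congruent modulo $2$ to $(1,0)$, $(0,1)$ and $(1,1)$ exactly $4\mu n_1$, $4\mu n_2$ and $6\mu n_3$ times, respectively.
\end{enumerate}
\end{lem}
\begin{proof}
In $\Z[\Z_7]$, let $\eta=\{1,2,4\}$ and $u=7\eta^{2(v+1)}-9^{v+1}\Z_7$. The non-trivial character values of $\eta$ have modulus $\sqrt2$. So those of $u$ have modulus $7M$, while $\sigma(u)=0$ and $\|u\|^2=42M^2$. Since $\eta^2\equiv\eta\pmod2$, the element $u$ has four odd coefficients, and $u\pm u^*$ is odd exactly at the six non-zero elements.

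Let $(f_i,f_i')$ equal $(u,0)$ for $n_1$ indices, $(0,u)$ for $n_2$ indices, $(u+u^*,u-u^*)$ for $n_3$ indices, and $(0,0)$ for the rest. Put $f_g=f_i$ for $g\in\{t_i,at_ia\}$, put $f_g=f_i'$ for $g\in\{t_ia,at_i\}$, and put $f_g=0$ otherwise. Then $f_g=f_{g^{-1}}=f_{aga}$.

Let $N$ be the group of antisymmetric functions $x:G/\ga\times G/\ga\to\Z_7^2$, and let $x_1$ denote the first coordinate of $x$. Define $Z_1$ as the matrix with $(xg,x'g')$-entry
\[
f_{g^{-1}g'}\bigl((x'-x)_1(g\ga,g'\ga)\bigr).
\]
It is symmetric and lies in $\cR(N\rtimes G)$. Decompose it by the characters of $N$. A non-zero block arises only from a non-trivial character $\chi$ of $\Z_7$ applied to the value of $x_1$ at one pair of cosets. Such a block is supported between those two cosets, and its non-zero eigenvalues are among $\pm\frac{|N|}7|\chi(f_i\pm f_i')|$. Hence $Z_1$ is null and $Z_1N=0$. Since $\|f_i\|^2+\|f'_i\|^2$ is a multiple of $\|u\|^2$, we have (a).

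The involutions in $Nt_i$ are the elements $xt_i$ with $t_ix=-x$. They are conjugate by Sylow's theorem, and their number $7\mu$ is a power of $49$ independent of $i$. On this subgroup of $N$, the homomorphism $x\mapsto x_1(\ga,t_i\ga)$ is onto $\Z_7$, because $t_i$ swaps the two cosets. This gives (b) and (c).
\end{proof}

In the next two proofs, the coefficients of $W$ at $1$ and $a$ will be $\alpha=q(2q-1)$ and $q$. Then (iii) holds, and
\begin{equation}\label{eq:phi}
\phi(W)=\alpha(\alpha-1)+q(q-1)=4q^3(q-1)\equiv0\pmod{2M}.
\end{equation}

\begin{lem}\label{lem:klein}
If the $2$-group $P$ has more than one involution, there is an admissible pair $(G,a)$ such that $G$ has Sylow-2-subgroup $P$.
\end{lem}
\begin{proof}
Let $a$ be a central involution of $P$, let $t$ be another involution, and put $U=\langle a,t\rangle$. In $\Z_p^{P/\ga}\rtimes P$ choose conjugates $t_1=t,t_2,\dots,t_{12M}$ of $t$ that are distinct modulo $\ga$. Let $G$, $N$ and $Z_1$ come from Lemma \ref{lem:parity}, with $n_2=0$ and
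\[
6\mu n_3\equiv q,\qquad4\mu n_1\equiv\alpha-q=2q(q-1)\pmod{2M}.
\]
These congruences are solvable because $q$ is even and $\mu$ is odd. Put
\[
Z_0=(\alpha+qa)(1+t)N+Z_1 .
\]
The first summand is null, as $2(\alpha\pm q)\in M\Z$, and its product with $Z_1$ is zero. So $Z_0$ is null. Also $\nu(Z_0)\equiv0\pmod{2M}$, by \eqref{eq:phi} and Lemma \ref{lem:parity}(a).

For each involution $\tau\in\bigcup Nt_i$ with $Z_1(\tau)$ odd, choose $g$ with $\tau=g^{-1}tg$ and put $Ug$ in the template. The $6\mu n_3$ cosets for which $Z_1(\tau a)$ is odd form one class, and each contributes $(1+a)(1+\tau)$ to $S$. The other $4\mu n_1$ cosets are split between two classes, $\bigsqcup\langle t\rangle g$ and $\bigsqcup a\langle t\rangle g$, and each contributes $1+\tau$. The class sizes $24\mu n_3$ and $8\mu n_1$ are divisible by $M$.

We have $S(1)\equiv\alpha$ and $S(a)\equiv q\pmod{2M}$. On the other special elements, $S-Z_0$ has the form $\sum(c_\tau\tau+c'_\tau\tau a)$, where $\tau$ runs over the involutions in $\bigcup Nt_i$ and all coefficients are even. Modulo $2M=8q$,
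\[
\sum c_\tau\equiv(1-7\mu)\alpha\equiv0,\qquad\sum c'_\tau\equiv(1-7\mu)q\equiv0 .
\]
So (i) holds with $Y=\diag(jMt,j'Mta)$ for suitable integers $j,j'$. Both sides of (ii) are zero modulo $2M$.
\end{proof}

The last case includes $\Z_8$. By Theorem \ref{thm:bound}, we cannot expect $a$ to be central.

\begin{lem}\label{lem:noncentral}
If the $2$-group $P$ has a unique involution and $|P|\ge8$, there is an admissible pair $(G,a)$ such that $G$ has Sylow-2-subgroup $P$ and $a$ is not central.
\end{lem}
\begin{proof}
Let $a$ be the involution of $P$, and let $U,B\le P$ have orders four and eight. In $G_0=\Z_p^P\rtimes P$, choose a conjugate $B'$ of $B$ whose involution $t$ is not $a$. Let $N_1=\Z_3^{G_0/B'}$ and $G_1=N_1\rtimes G_0$. Since $p$ is large, Lemma \ref{lem:parity} applies to $G_1$. Let $G=N\rtimes G_1$ be the resulting group and let $Z_0=Z_1$; we choose $n_1,n_2,n_3$ below.

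In $G$ all involutions are conjugate, and no involution $\tau\ne a$ commutes with $a$. The special elements are $1$, $a$, these involutions $\tau$, and the elements $\tau a$, which have odd order. For an element $F$ of the group algebra, put
\[
s(F)=\sum_{\tau\ne a}F(\tau),\qquad s'(F)=\sum_{\tau\ne a}F(\tau a).
\]
Lemma \ref{lem:parity}(b) gives $s(Z_1)=s'(Z_1)=0$.

\smallskip\noindent\textit{The matrix $Y$.}
Let $\psi=\sum_{x\in N_1}\omega^{x(B')}x$. It is Hermitian and commutes with $B'$, and $\psi^2=|N_1|\psi$. Also $\psi\cdot a\psi a=0$, since $aB'\ne B'$. Hence
\[
X_1=\tfrac M8(\psi B'+a\psi B'a),\qquad X_2=\tfrac M8B,\qquad X_3=M(\psi+a\psi a-2)
\]
are null elements of $\cR(G)[\omega]$. We have $X_1^2=M|N_1|X_1$ and $X_2^2=MX_2$, and it follows that $M$ divides each $\|X_i\|^2$.

If $x\in N_1$ and $xt$ is an involution, then $tx=-x$, so $x(B')=0$. The number $m_1$ of such $x$ is odd. On the other hand, $\omega^{x(B')}$ sums to zero over the subgroup $\{x:ax=-x\}$, which contains $e_{B'}-e_{aB'}$. These observations give the following values.
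\[
\begin{array}{c|cccc}
F&F(1)&F(a)&s(F)&s'(F)\\ \hline
X_1&q&0&qm_1&-q\\
X_2&q/2&q/2&0&0\\
X_3&0&0&0&-2M\\
X_3a&0&0&-2M&0
\end{array}
\]
The numbers $q(q-1)m_1$ and $-q(q-1)$ are both $q$ modulo $2q$. In particular they are even and congruent modulo $4$. So we can choose $n_1,n_2,n_3$ and integers $j,j'$ with
\begin{align*}
k&:=4\mu n_1+6\mu n_3=q(q-1)m_1-2Mj,\\
k'&:=4\mu n_2+6\mu n_3=-q(q-1)-2Mj' .
\end{align*}
Take $Y=\diag\bigl((q-1)X_1,\,X_2,\,jX_3a,\,j'X_3\bigr)$. Then
\[
W(1)=\alpha,\qquad W(a)=q,\qquad s(W)=2k,\qquad s'(W)=2k',
\]
and both sides of (ii) are zero modulo $2M$. A Hermitian element of $\cR(G)[\omega]$ has integer coefficients at special elements. So $W\equiv Z_1\pmod2$ at those elements.

\smallskip\noindent\textit{The template.}
It has three parts. Note that $k\equiv k'\equiv q\pmod{2q}$.
\begin{enumerate}
\item Take the cosets $Ug_i$, where $g_i=i(e_1+e_a)\in\Z_p^P$ and $1\le i\le q$, as one class of size $M$. Their contribution to $S$ is a sum of $q$ distinct cyclic subgroups of order four containing $a$.
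\item For each of the $k$ involutions $\tau\in\bigcup Nt_i$ with $Z_1(\tau)$ odd, choose $g$ with $\tau=g^{-1}ag$ and take $Ug\cup Uga$. Form the two classes $\bigsqcup Ug$ and $\bigsqcup Uga$, of size $4k$. Each $\tau$ contributes $g^{-1}Ug+ag^{-1}Uga$.
\item For each of the $k'$ involutions $\tau=g^{-1}ag\in\bigcup Nt_i$ with $Z_1(\tau a)$ odd, take $Ug\cup Uga$. Take also $2q$ copies of $U$. For each $u\in U$, form a class from all the elements $ug$ and $uaga$ and all the copies of $u$. It has size $2k'+2q$, and right multiplication by $a$ sends it to the class for $ua$. Each $\tau$ contributes $2+\tau a+a\tau$, and each copy of $U$ contributes $1$.
\end{enumerate}
All class sizes are divisible by $M$. The cyclic subgroups in (1) and (2) have no common elements outside $\ga$, so $S(g)\le1$ for $g\notin\ga$. We have $S(a)=q$ and
\[
S(1)=q+2k+2k'+2q\equiv3q\equiv\alpha\pmod M .
\]
At any other special element, $S$ is $1$ exactly when $Z_1$ is odd. Hence $S-W$ is even at those elements, and $s(S-W)=s'(S-W)=0$. Since $S-W$ is symmetric and commutes with $a$, condition (i) follows.
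\end{proof}

We can now list all the minimum times.

\begin{thm}\label{thm:times}
Let $P$ be a $2$-group of order $2^d>1$, and let $\delta=2^vr$ with $r$ odd and positive. Some group $G$ with Sylow-2-subgroup $P$ has a connected Cayley graph with perfect state transfer at minimum time $\pi/\delta$ if and only if
\[
v=1,\qquad\text{or}\qquad v\ge2\ \text{ and }\ P\not\cong\Z_2,\Z_4 .
\]
If $P$ is cyclic and $G$ is required to have a central involution, the condition becomes $v=1$ or $2\le v\le d-4$. If $P$ is cyclic, $d\ge2$, and $G$ is required to have a central element of order four, it becomes $v=1$.
\end{thm}
\begin{proof}
The conditions are necessary by Lemma \ref{lem:pst} and Theorem \ref{thm:bound}. For $v\ge2$, the graphs exist by Theorem \ref{thm:realize} and Lemmas \ref{lem:central}, \ref{lem:klein} and \ref{lem:noncentral}. For $v=1$, apply Corollary \ref{cor:local} to $P$.

It remains to find an example with $v=1$ and a central element of order four when $P$ is cyclic and $d\ge2$. Corollary \ref{cor:local}, applied to $\ga$, gives a connection set $\C\subseteq H\times\ga$ with $|H|$ odd and minimum time $\pi/(2r)$. In $G=H\times P\times\Z_r$, the graph $X(G,\C)$ is disconnected, so its complement is connected. The complement has the eigenvalue $|G|-1-|\C|$ on $V^+$. Its other eigenvalues on $V^\pm$ are the numbers $-1-\theta$, for all eigenvalues $\theta$ of $\C$ on $V^\pm$. As $4r$ divides $|G|$, Lemma \ref{lem:pst} shows that it has transfer at minimum time $\pi/(2r)$.
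\end{proof}

Taking $\delta=4$ gives graphs with transfer at time $\pi/4$ and none at time $\pi/2$. For a cyclic Sylow-2-subgroup, Lemma \ref{lem:noncentral} supplies such a graph with a centre of odd order for every $d\ge3$. Lemma \ref{lem:central} supplies one with a centre of twice odd order for every $d\ge6$. So the conclusion of Theorem \ref{thm:char} fails for some group in every case that its hypotheses exclude.

\section{Further work}

For non-abelian groups, the criterion in Theorem \ref{thm:char} is a condition on eigenvalues. Corollary \ref{cor:local} limits what a description by elements could look like, but it does not exclude such descriptions for particular families of groups. The groups we construct are also very large, and we have not determined the transfer times available in an individual group. This leaves two questions.

\begin{itemize}
\item What is the smallest group with a cyclic Sylow-2-subgroup that has a Cayley graph with perfect state transfer, but not at time $\pi/2$?
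\item Which minimum times occur when the Sylow-2-subgroup is cyclic and its normal complement is abelian?
\end{itemize}

\end{document}
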